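\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathbb R}
\newcommand{\ba}{\mathbf a}\newcommand{\bc}{\mathbf c}\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}\newcommand{\bg}{\mathbf g}\newcommand{\bp}{\mathbf p}
\newcommand{\bu}{\mathbf u}\newcommand{\bv}{\mathbf v}\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}\newcommand{\by}{\mathbf y}\newcommand{\bz}{\mathbf z}
\newcommand{\bA}{\mathbf A}\newcommand{\bB}{\mathbf B}\newcommand{\bC}{\mathbf C}
\newcommand{\bE}{\mathbf E}\newcommand{\bG}{\mathbf G}\newcommand{\bH}{\mathbf H}
\newcommand{\bI}{\mathbf I}\newcommand{\bK}{\mathbf K}\newcommand{\bL}{\mathbf L}
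\newcommand{\bO}{\mathbf O}\newcommand{\bR}{\mathbf R}\newcommand{\bS}{\mathbf S}
\newcommand{\bU}{\mathbf U}\newcommand{\bV}{\mathbf V}\newcommand{\bW}{\mathbf W}
\newcommand{\bY}{\mathbf Y}
\newcommand{\Gbar}{\overline{\bG}}\newcommand{\ybar}{\overline{\by}}\newcommand{\dbar}{\overline{\bd}}
\newcommand{\cB}{\mathcal B}\newcommand{\cW}{\mathcal W}
\newcommand{\trans}{\mathsf T}
\DeclareMathOperator{\E}{E}\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Diag}{Diag}

\title{Robust Intervention in Networks at All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A decision maker (DM) allocates resources in a network, knowing only the mean and variance of each link. An adversarial Nature chooses the rest of the distribution. Jeong, Lim, and Shin (2025) solve this game for one round of interaction when the mean network is nonsingular and the optimal allocation has no zero entry. They leave interactions of order three and higher open. We remove both assumptions and treat interactions of all orders. With independent rows, as in their second-order analysis, we prove duality for the exact network equilibrium and for repeated interaction, on every network, and we obtain the unique robust intervention from one semidefinite program. Duality can fail without row independence. For one round, we describe all solutions of both players and determine exactly when the worst case is unique and when it has rank one. Rank two always suffices there. At higher orders, the rank Nature needs with $n$ agents can be of order $\sqrt n$, and no larger.
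\end{abstract}

\noindent\textbf{Keywords:} adversarial Nature; duality; higher-order interactions; network uncertainty; semidefinite programming

\section{Introduction}

A subsidy to one firm reaches its customers, then their customers, and may eventually return to the firm itself. An authority that designs such a subsidy can often estimate each link in this chain, with a standard error. It knows much less about how the errors move together. The authority must therefore decide whom to treat and whom to leave alone when uncertainty about the links compounds along every path.

\citet{JLS}, henceforth JLS, formulate this problem as a zero-sum game between a decision maker (DM) and Nature. In their main results (Theorems 1 and 2), an allocation passes through the network once. They prove that both players have unique solutions, and that Nature makes the links into each agent perfectly correlated, so that each agent's covariance matrix has rank one. These results assume that the mean network is nonsingular (\textsf{Property A}) and that the DM's solution has no zero entry (\textsf{Property B}). JLS also study a second-order approximation of the network equilibrium. From the third order on, the objective is no longer linear in the covariances, and they leave that case open.

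In this paper, we solve the game without either property and at all orders. We consider three environments: the one-shot model of JLS, the exact equilibrium of a network that is drawn once, and repeated interaction in a network that is redrawn every round. In the last two we keep the assumption, made by JLS at second order, that links into different agents are independent.

Our main result is that duality holds in all three environments, for every mean network and every admissible pattern of variances (Theorem~\ref{thm:duality}). Nature's objective is not concave in the covariances. It becomes linear, on a convex set, once each agent's covariance matrix is weighted by a centrality that itself depends on Nature's choice. The DM's problem is then a single semidefinite program, and the first-order condition of JLS reappears with these centralities as weights.

We next characterize the worst case. In the one-shot model we find all solutions of both players, with necessary and sufficient conditions for a unique worst case and for a rank-one worst case (Theorem~\ref{thm:oneshot}). \textsf{Property B} turns out to be generically necessary for the rank-one conclusion, but two common factors always suffice. At higher orders, rank one survives when mean links and mean outcomes are positive. In general, Nature may need a rank above $\sqrt{2n}-2$, already at order three, and a rank below $2\sqrt n$ suffices (Theorem~\ref{thm:rank}).

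Section~\ref{sec:implications} draws two implications. \textsf{Property B} can be exponentially unlikely. And if a network is drawn once and all links between distinct agents are uncertain, every nonzero allocation has infinite worst-case loss at every order from three on. Section~\ref{sec:extensions} shows that row independence cannot be dropped from Theorem~\ref{thm:duality}. It also shows that, under sign conditions, bounds on the links restore a finite, rank-one worst case in networks with cycles.

\subsection{Related Literature}

\noindent\textbf{Intervention in networks.} \citet{BCZ} and \citet{GGG} study targeting when the network is known. The closest work to ours is JLS, from whom we take the model, the decomposition by rows, and the primal and dual problems. To our knowledge, their results are the strongest available for this game. \citet{DCCF} and \citet{CDCF} study robust intervention against additive shocks on a known network, and the latter obtain a rank-one worst case under a constraint on a weighted sum of variances. Here the links themselves are random, and each variance is fixed.

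\medskip
\noindent\textbf{Robustness and sparsity.} It is known that robustness produces $\ell^1$ penalties in regression \citep{XCM}, and that ambiguity about correlations excludes assets from portfolios \citep{PWZ}. Our description of the DM's solutions in Theorem~\ref{thm:oneshot} adapts the argument of \citet{Tib} for the lasso. The new content of that theorem is the classification of Nature's solutions.

\medskip
\noindent\textbf{Multiplicative noise and convex optimization.} For a \emph{given} noise covariance, the propagation of variance through a nonnegative matrix is classical in control theory \citep{LS,BF}, and the repeated-interaction case of Lemma~\ref{lem:decomp} is a calculation of that kind. We let Nature optimize over the covariance. Our change of variables is modeled on the occupation measures of dynamic programming \citep{Manne}. The rank bounds use the dimension count of \citet{Barvinok} and \citet{Pataki} and the extreme correlation matrices of \citet{GPW}.

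\section{Model}

\noindent\textbf{Notation.} Vectors are columns, $\be_k$ is the $k$th unit vector, and $\ba\otimes\ba=\ba\ba^\trans$. We write $s(\cdot)$ for the sign, $|\bx|$ for the entrywise absolute value, and $\rho(\cdot)$ for the spectral radius. For symmetric matrices, $\langle\bA,\bB\rangle=\tr(\bA\bB)$, and $\bA\succeq0$ means that $\bA$ is positive semi-definite. The symbols $\ge$ and $>$ apply entry by entry. The suffix $[J]$ restricts a vector or a square matrix to the index set $J$. We use $0\cdot\infty=0$.

\medskip
\noindent\textbf{Network and uncertainty.} The set of agents is $N=\{1,\dots,n\}$, with $n\ge2$. The entry $\bG_{ij}$ of a random matrix $\bG$ is the influence of $j$ on $i$. The DM knows the matrix of means $\Gbar$ and the matrix of standard deviations $\bV=(v_{ij})$, whose $i$th row we write as a vector $\bv_i$. The uncertain links into $i$ come from $J_i=\{j:v_{ij}>0\}$. Let $\bU=\bG-\Gbar$. The covariance matrix $\bB_i$ of the $i$th row $\bU_i$ lies in
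\[
\cB_i=\{\bB_i\succeq0:(\bB_i)_{jj}=v_{ij}^2\text{ for all }j\}.
\]
We call $\bB=(\bB_1,\dots,\bB_n)\in\cB=\prod_i\cB_i$ a \emph{profile}, and $\sum_i\bB_i$ its \emph{aggregate}.

\medskip
\noindent\textbf{Interactions.} An allocation $\bx\in\R^n$ produces an outcome $\by$ in one of three ways. In the last two, $\delta>0$ is the strength of the network effect and $\bL=(\bI-\delta\Gbar)^{-1}$.
\begin{itemize}
\item[(O)] \emph{One-shot interaction.} Here $\by=\bG\bx$ and, as in JLS, all $v_{ij}>0$. We set $\bL=\bI$.
\item[(S)] \emph{Static equilibrium.} Here $\by=(\bI-\delta\bG)^{-1}\bx$. The matrix $\bI-\delta\Gbar$ is invertible, the rows of $\bG$ are independent, and $\bI-\delta\bG$ is almost surely invertible.
\item[(R)] \emph{Repeated interaction.} Here $\rho(\delta\Gbar)<1$, $\by_0=\bL\bx$, and $\by_{t+1}=\bx+\delta\bG^{(t)}\by_t$. The $\bG^{(t)}$ are independent copies of $\bG$, whose rows are independent. The expectation in \eqref{eq:loss} stands for its limit as $t\to\infty$.
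\end{itemize}
Means may have any sign. In (S) and (R), any of the variances may be zero.

\medskip
\noindent\textbf{Adversarial Nature and sequence of decisions.} The DM chooses $\bx$. Nature then chooses an \emph{admissible} law $P$ for $\bG$, that is, a law with the given means and variances that meets the requirements of the environment. Given a target $\bz$, a reference allocation $\bx^0$, and a cost matrix $\bC\succeq0$, the DM's loss is
\begin{equation}\label{eq:loss}
\ell(\bx,P)=\tfrac12\Big(\E_P\|\by-\bz\|^2+\|\bC^{1/2}(\bx-\bx^0)\|^2\Big)\in[0,\infty].
\end{equation}
A \emph{robust intervention} minimizes $F(\bx)=\sup_P\ell(\bx,P)$. Nature's dual problem is to maximize $\inf_\bx\ell(\bx,P)$.

\section{Analysis}

\subsection{Decomposition}

\noindent\textbf{Means and variances.} Let $\bK=\Gbar$ in (O), and $\bK=\bL$ otherwise. In the mean network, twice the loss equals
\[
Q(\bx)=\|\bK\bx-\bz\|^2+\|\bC^{1/2}(\bx-\bx^0)\|^2=\langle\bx,\bH\bx\rangle-2\langle\varphi,\bx\rangle+Q(\mathbf 0),
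\]
where $\bH=\bK^\trans\bK+\bC$ and $\varphi=\bK^\trans\bz+\bC\bx^0$.

Noise in the links into agent $k$ acts as a shock to $k$. Let $\Gamma_k$ be the covariance that a unit of this shock adds to the quantities transmitted along links, and let $w_k>0$ be its direct cost. In (O), $\Gamma_k=0$ and $w_k=1$. Otherwise, $w_k=\tr\Gamma_k$, where
\[
\Gamma_k=\delta^2\,\bL\be_k\otimes\bL\be_k\ \text{ in (S)},\qquad
\Gamma_k=\delta^2\sum_{t\ge0}(\delta\Gbar)^t\be_k\otimes(\delta\Gbar)^t\be_k\ \text{ in (R)}.
\]
For $\bd\in\R^n_+$, write $\Gamma(\bd)=\sum_kd_k\Gamma_k\succeq0$.

\medskip
\noindent\textbf{Feedback.} In (S), draw an arc $k\to i$ whenever $\bL_{jk}\ne0$ for some $j\in J_i$. The arc says that a shock to $k$ reaches an uncertain link into $i$. Let $D$ be the set of agents who lie on a directed cycle of these arcs or can reach one, where self-loops count as cycles. Define the subspace
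\[
X=\{\bx:(\bL\bx)_j=0\text{ for all }i\in D\text{ and }j\in J_i\}.
\]
The rows in $D$ do not affect the loss on $X$. Having defined $D$ and $X$, we therefore record these rows in a profile as zero, that is, we replace $\cB_i$ by $\{0\}$ for $i\in D$. If no uncertain link lies on a cycle of the network, as in a supply chain, then $D=\emptyset$ and $X=\R^n$. In (O) and (R), we set $D=\emptyset$ and $X=\R^n$.

\medskip
\noindent\textbf{Variance centrality.} Given a profile, define a nonnegative matrix and a vector by
\[
\bA(\bB)_{ik}=\langle\bB_i,\Gamma_k\rangle,\qquad
\bp(\bB)=\sum_{t\ge0}\big(\bA(\bB)^\trans\big)^t\bw\in(0,\infty]^n.
\]
Thus $p_i(\bB)$ is a Katz--Bonacich centrality in the network along which variance travels.

\begin{lemma}[Decomposition]\label{lem:decomp}
If $\bx\in X$ and $P$ is an admissible law with profile $\bB$, then $\ell(\bx,P)$ equals
\begin{equation}\label{eq:f}
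f(\bx,\bB)=\frac12\Big(Q(\bx)+\sum_{i}p_i(\bB)\,\langle\bL\bx,\bB_i\bL\bx\rangle\Big).
\end{equation}
Moreover, every profile is induced by an admissible law under which $\ell(\bx,P)=\infty$ for all $\bx\notin X$.
\end{lemma}

The game thus reduces to one with payoff $f$ on $X\times\cB$. We call a profile a \emph{worst case} if it maximizes $\inf_{\bx\in X}f(\bx,\bB)$. An instance is \emph{stable} if $\rho(\bA(\bB))<1$ for every profile. All instances of (O) and (S) are stable, because $\bA(\bB)$ is zero in (O) and nilpotent in (S). An instance of (R) is stable when $\delta$ is small.

\subsection{Characterization of the Robust Intervention}

The centralities make \eqref{eq:f} nonlinear in $\bB$, and in general it is not concave. Nature also cannot restore concavity by randomizing over laws, since a mixture would make the rows dependent. Duality holds nonetheless. To state the result, let $h_i(\bS)=\max_{\bB_i\in\cB_i}\langle\bB_i,\bS\rangle$ and consider the equations
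\begin{equation}\label{eq:fixed}
d_i=h_i\big(\bL\bx\otimes\bL\bx+\Gamma(\bd)\big)\qquad\text{for all }i\in N.
\end{equation}

\begin{theorem}[Duality at All Orders]\label{thm:duality}
The following hold in each of \textup{(O)}, \textup{(S)}, and \textup{(R)}.
\begin{itemize}
\item[(i)] A robust intervention exists, and it is unique in \textup{(S)} and \textup{(R)}. Moreover,
\[
\min_{\bx\in\R^n}\sup_P\ell(\bx,P)=\sup_P\inf_{\bx\in\R^n}\ell(\bx,P)<\infty.
\]
\item[(ii)] $F(\bx)$ is finite if and only if $\bx\in X$ and \eqref{eq:fixed} has a solution in $\R^n_+$. There is then a least solution $\dbar(\bx)$, and $2F(\bx)=Q(\bx)+\langle\bw,\dbar(\bx)\rangle$. The robust interventions are the optimal $\bx$ in the semidefinite program
\begin{equation}\label{eq:sdp}
\begin{aligned}
\min_{\bx\in X,\ \bd\ge0,\ \lambda_i\in\R^{J_i}}\quad&Q(\bx)+\langle\bw,\bd\rangle\\
\text{subject to}\quad&\sum_{j\in J_i}v_{ij}^2\lambda_{ij}\le d_i,\quad
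\begin{bmatrix}\Diag(\lambda_i)-\Gamma(\bd)[J_i]&(\bL\bx)[J_i]\\(\bL\bx)[J_i]^\trans&1\end{bmatrix}\succeq0\quad(i\notin D).
\end{aligned}
\end{equation}
\item[(iii)] In a stable instance, a worst case exists. Let $\bS(\bx)=\bL\bx\otimes\bL\bx+\Gamma(\dbar(\bx))$. A pair $(\bx^*,\bB^*)\in X\times\cB$ consists of a robust intervention and a worst case if and only if each $\bB_i^*$ maximizes $\langle\bB_i,\bS(\bx^*)\rangle$ over $\cB_i$ and
\begin{equation}\label{eq:foc}
\Big(\bH+\bL^\trans\sum_ip_i(\bB^*)\bB_i^*\,\bL\Big)\bx^*-\varphi\in X^\perp .
\end{equation}
\end{itemize}
\end{theorem}

In (O), condition \eqref{eq:foc} reads $(\bH+\sum_i\bB_i^*)\bx^*=\varphi$. This is the equation in Theorem~1 of JLS, now free of \textsf{Properties A} and \textsf{B}. At higher orders, Nature still solves one problem per agent. The reason is that more variance at one agent never lowers the variance at another, whatever the signs of the links. Nature can therefore maximize all the variances at once, and $\dbar(\bx)$ lists their maximal values. Parts (i) and (ii) do not require stability, so in (R) they cover every $\delta$ with $\rho(\delta\Gbar)<1$.

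\subsection{Characterization of the Worst-Case Scenarios}

\noindent\textbf{One-shot interaction.} In (O), we have $2F(\bx)=Q(\bx)+\|\bV|\bx|\|^2$. Minimizing $F$ is a convex quadratic program, which for rational data is solvable exactly in polynomial time \citep{KTK}. This replaces the search over $2^n$ orthants in JLS. If $\varphi=\mathbf 0$, the only robust intervention is $\mathbf 0$ and every profile is a worst case. Otherwise, take any robust intervention $\bx^*$ and define
\[
\sigma=\bV|\bx^*|,\qquad\bg=\varphi-\bH\bx^*,\qquad\tau=\bV^\trans\sigma,\qquad Z=\{j:|g_j|<\tau_j\}.
\]
Here $g_j$ is the marginal gain from treating agent $j$, and $\tau_j$ is the marginal risk. The set $Z$ contains the agents whom the DM strictly prefers to neglect.

\begin{theorem}[All One-Shot Solutions]\label{thm:oneshot}
In \textup{(O)}, let $\varphi\ne\mathbf 0$. Then $\sigma$, $\bg$, $\tau$, and $Z$ do not depend on the choice of $\bx^*$, and they satisfy $\sigma>0$ and $|\bg|\le\tau$.
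\begin{itemize}
\item[(i)] The robust interventions are the $\bx$ with $\bx[Z]=\mathbf 0$, $g_jx_j\ge0$ for all $j$, $\bH\bx=\bH\bx^*$, and $\bV|\bx|=\sigma$. There is only one if $\bH$ or $\bV$ is invertible.
\item[(ii)] The worst cases are the profiles with $(\bB_i)_{jk}=v_{ij}v_{ik}\big(t_{ij}t_{ik}+(\bR_i)_{jk}\big)$, where
\begin{equation}\label{eq:t}
\bR_i\succeq0,\qquad(\bR_i)_{jj}=1-t_{ij}^2,\qquad\sum_i\sigma_iv_{ij}t_{ij}=g_j\quad\text{for all }j.
\end{equation}
In particular, let $\cos\theta_j=g_j/\tau_j$, and let $\xi_1,\xi_2$ be independent standard normal variables. Then
\begin{equation}\label{eq:two}
\bG_{ij}=\Gbar_{ij}+v_{ij}\big(\cos(\theta_i+\theta_j)\,\xi_1+\sin(\theta_i+\theta_j)\,\xi_2\big)
\end{equation}
induces a worst case in which every $\bB_i$ has rank at most two.
\item[(iii)] The worst-case profile is unique if and only if $Z=\emptyset$. The worst-case aggregate is unique if and only if either $Z=\emptyset$, or $Z=\{j\}$ and the columns of $\bV$ other than the $j$th are proportional to one another.
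\item[(iv)] There is a worst case in which every $\bB_i$ has rank one if and only if, for each $j\in Z$, we have $g_j=\sum_i\pm\sigma_iv_{ij}$ for some choice of signs. For $\varphi$ outside a finite union of hyperplanes determined by $\bH$ and $\bV$, this happens if and only if no robust intervention has a zero entry.
\end{itemize}
\end{theorem}

\textsf{Property B} implies $Z=\emptyset$, and the theorem then returns the unique rank-one worst case of JLS. When $j\in Z$, Nature must keep the DM from moving $x_j$ in either direction. Imperfect correlation achieves this, which explains the second factor in \eqref{eq:two}. The network \eqref{eq:two} is symmetric whenever $\Gbar$ and $\bV$ are, so it also solves the game in which Nature must choose a symmetric network.

\medskip
\noindent\textbf{Higher-order interaction.} Nature now responds to $\bS(\bx^*)$ rather than to the rank-one matrix $\bx^*\otimes\bx^*$. If the signs in $\bS(\bx^*)$ conflict, no single factor can align with all of them.

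\begin{theorem}[Rank of the Worst Case]\label{thm:rank}
Consider stable instances of \textup{(S)} or \textup{(R)} with $D=\emptyset$.
\begin{itemize}
\item[(i)] Suppose that $\Gbar\ge0$ and $\rho(\delta\Gbar)<1$. Let $\bB_i^+=\bv_i\otimes\bv_i$ and
\[
\widehat\bx=\big(\bH+\bL^\trans\bV^\trans\Diag(\bp(\bB^+))\bV\bL\big)^{-1}\varphi .
\]
If $\bL\widehat\bx\ge0$, then $\widehat\bx$ is the robust intervention and $\bB^+$ is a worst case. If $\bL\widehat\bx>0$, it is the only worst case.
\item[(ii)] There is always a worst case in which every $\bB_i$ has rank less than $2\sqrt n$.
\item[(iii)] For each $r\ge2$, both environments have an instance with $n=\binom{r+2}{2}+1$ and $\bG^4=0$ such that the robust intervention has no zero entry and, in every worst case, some $\bB_i$ has rank at least $r>\sqrt{2n}-2$.
\end{itemize}
\end{theorem}

Since $\bG^4=0$ in (iii), the static equilibrium there equals its third-order expansion. The rank-one property therefore fails at order three even under \textsf{Property B}, and no bounded number of factors can replace it.

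\section{Model Implications}\label{sec:implications}

\noindent\textbf{Neglected agents.} Because $F$ has a kink wherever $x_j=0$, \textsf{Property B} fails on open sets of parameters. These sets can carry nearly all the probability.

\begin{proposition}[Frequency of Neglect]\label{prp:rare}
In \textup{(O)}, let $\Gbar=\bI$, $\bC=0$, and $v_{ij}=v$ for all $i,j$. Draw the targets $z_j$ independently with density $\frac12e^{-|t|}$. Then \textsf{Property B} holds with probability $(1+n^2v^2)^{-(n-1)}$. Almost surely, if it fails, the worst-case profile is not unique and no worst case has all its matrices of rank one.
\end{proposition}

With $n=20$ and $v=0.05$, the probability is $2^{-19}$.

\medskip
\noindent\textbf{Uncertain feedback.} In a static network, an allocation that feeds an uncertain loop has infinite worst-case loss, by Lemma~\ref{lem:decomp}. For the specification in which JLS raise the higher-order question, this leaves the DM only one option.

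\begin{proposition}[Orders Three and Higher]\label{prp:infinite}
Suppose that the rows of $\bG$ are independent, $\bG_{ii}=0$, and $v_{ij}>0$ for all $i\ne j$. Let the outcome be either that of \textup{(S)} or $\by=\sum_{t=0}^k\delta^t\bG^t\bx$ with $k\ge3$. Then $F(\bx)=\infty$ for every $\bx\ne\mathbf 0$. Hence $\mathbf 0$ is the unique robust intervention.
\end{proposition}

This holds for every $\delta>0$. A second-order truncation therefore does not approximate the robust problem for the static equilibrium, however weak the network effect. The loss becomes finite if uncertain links lie off the cycles, if links are redrawn and the instance is stable, or if links are suitably bounded, a case we take up below.

\section{Extensions}\label{sec:extensions}

\subsection{Dependence Across Agents}

In (O), dependence between rows does not affect the loss. At higher orders it does, and Theorem~\ref{thm:duality} does not survive it.

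\begin{proposition}[Duality Gap]\label{prp:gap}
If Nature may choose dependent rows in \textup{(R)}, then there is an instance with four agents in which $\sup_P\inf_\bx\ell(\bx,P)<\min_\bx\sup_P\ell(\bx,P)<\infty$.
\end{proposition}

\subsection{Bounded Links}

We return to a static network with arbitrary cycles, and now allow any dependence between rows. Suppose the DM also knows that $\bG_{ij}=\Gbar_{ij}+v_{ij}\xi_{ij}$, where each $\xi_{ij}$ has mean zero, variance one, and values in $[-a,b]$. Such variables exist when $a,b>0$ and $ab\ge1$, which we assume. Let $\xi^*$ equal $b$ with probability $1/(1+b^2)$, and $-1/b$ otherwise.

\begin{proposition}[One Common Shock]\label{prp:bounded}
Suppose that $\Gbar-a\bV\ge0$ and $\rho(\delta(\Gbar+b\bV))<1$. Let $\bx\ge0$ and $\bz\le(\bI-\delta(\Gbar-a\bV))^{-1}\bx$. Among all joint laws of the $\xi_{ij}$, the expectation $\E\|(\bI-\delta\bG)^{-1}\bx-\bz\|^2$ is maximized by $\bG=\Gbar+\xi^*\bV$.
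\end{proposition}

For example, let $\bz=\mathbf 0$, and let $\bx\ge0$ measure sources of contagion that are costly to reduce. The same rank-one law is then the worst for every allocation, and the DM solves a convex quadratic program with two scenarios.

\section{Conclusion}

We have extended the duality theorem of JLS to interactions of all orders, without their two regularity conditions. The robust intervention solves a semidefinite program, and Nature's covariances enter the DM's first-order condition with centrality weights. The rank-one worst case is more fragile. It gives way to rank two when agents are neglected, and to a rank of order $\sqrt n$ when indirect effects have conflicting signs.

Two questions remain open. We have not determined the sharp constant, between $\sqrt2$ and $2$, in the rank bound. We also have not characterized the worst case for bounded links in a static cyclic network when the sign conditions of Proposition~\ref{prp:bounded} fail.

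\appendix
\section{Proofs}

Throughout, $\ybar=\bL\bx$. Given a profile, we write $\bA=\bA(\bB)$ and $c_i=\langle\ybar,\bB_i\ybar\rangle$. The vector $\bd(\bx,\bB)=\sum_{t\ge0}\bA^t\bc$ is the least solution in $[0,\infty]^n$ of $\bd=\bc+\bA\bd$. Rearranging nonnegative terms gives
\[
2f(\bx,\bB)=Q(\bx)+\langle\bw,\bd(\bx,\bB)\rangle .
\]

\subsection*{Proof of Lemma~\ref{lem:decomp}}

\begin{proof}
In (O), $\E\|\bG\bx-\bz\|^2=\|\Gbar\bx-\bz\|^2+\sum_ic_i$, which is \eqref{eq:f}. In (O) and (R), independent Gaussian rows realize every profile, and the statement about $\bx\notin X$ is vacuous.

\medskip
\noindent\emph{Environment \textup{(R)}.} Let $\varepsilon^{(t)}=(\bG^{(t)}-\Gbar)\by_t$. Then
\[
\by_t-\ybar=\delta\sum_{s<t}(\delta\Gbar)^s\varepsilon^{(t-1-s)} .
\]
The rows of $\bG^{(t)}-\Gbar$ are centered, mutually independent, and independent of the past. Hence the variables $\varepsilon_i^{(t)}$ are centered and pairwise uncorrelated, with variances $d_i^{(t)}=\langle\bB_i,\E[\by_t\otimes\by_t]\rangle$. Let $\Gamma_{k,s}$ be the $s$th summand of $\Gamma_k$, and let $(\bA_s)_{ik}=\langle\bB_i,\Gamma_{k,s}\rangle\ge0$. We obtain
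\[
\mathrm{Cov}(\by_t)=\sum_{s<t}\sum_kd_k^{(t-1-s)}\Gamma_{k,s},\qquad
\bd^{(t)}=\bc+\sum_{s<t}\bA_s\bd^{(t-1-s)} .
\]
By induction, $\bd^{(t)}$ is nondecreasing in $t$ and bounded by $\bd(\bx,\bB)$. By monotone convergence, its limit solves $\bd=\bc+\bA\bd$, so the limit is $\bd(\bx,\bB)$. Likewise, $\tr\mathrm{Cov}(\by_t)$ increases to $\langle\bw,\bd(\bx,\bB)\rangle$. Since $\E\by_t=\ybar$, this proves \eqref{eq:f}.

\medskip
\noindent\emph{Environment \textup{(S)}, $\bx\in X$.} Let $\varepsilon=\bU\by$. Then
\[
\by=\ybar+\delta\bL\varepsilon,\qquad(\bI-\delta\bU\bL)\varepsilon=\bU\ybar,\qquad\bI-\delta\bG=(\bI-\delta\bU\bL)(\bI-\delta\Gbar).
\]
The entry $(\bU\bL)_{ik}$ vanishes unless $k\to i$. No arc enters $D$ from $N\setminus D$, and $N\setminus D$ contains no cycle. Hence $\bU\bL$ is block triangular, and its block on $N\setminus D$ is nilpotent. It follows that $\det(\bI-\delta\bG)$ depends only on the rows in $D$, and that
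\begin{equation}\label{eq:block}
\big(\bI-\delta(\bU\bL)[D]\big)\,\varepsilon[D]=(\bU\ybar)[D].
\end{equation}

For $\bx\in X$ the right-hand side is zero, so $\varepsilon[D]=\mathbf 0$. Order $N\setminus D$ so that all its arcs point forward. For $i\notin D$,
\[
\varepsilon_i=\Big\langle\bU_i,\ \ybar+\delta\sum_{k\to i}\varepsilon_k\bL\be_k\Big\rangle .
\]
The second vector depends only on earlier rows, so it is independent of $\bU_i$. By induction, the $\varepsilon_i$ are square integrable, centered, and uncorrelated, and their variances satisfy $\bd=\bc+\bA\bd$. Since $\bA$ is nilpotent, $\bd=\bd(\bx,\bB)$. Thus $\E\by=\ybar$ and $\mathrm{Cov}(\by)=\Gamma(\bd)$, which proves \eqref{eq:f}.

\medskip
\noindent\emph{Environment \textup{(S)}, $\bx\notin X$.} Given a profile, take independent Gaussian rows, with covariance $\bB_i$ for $i\notin D$ and with independent entries for $i\in D$. Let $\bu$ be the matrix $\bU$ with its rows outside $D$ set to zero. It has a positive continuous density on the space of matrices supported on $\{(i,j):i\in D,\ j\in J_i\}$. The determinant of $\bI-\delta\bG$ is a polynomial in $\bu$ that is nonzero at $\bu=0$, so the law is admissible.

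Write $\bL(\bu)=(\bI-\delta\Gbar-\delta\bu)^{-1}$. By \eqref{eq:block}, $\varepsilon[D]$ depends only on $\bu$, and $\bL(\bu)\bx-\ybar=\delta\bL(\varepsilon[D],\mathbf 0)$. Also, $\|\by-\ybar\|$ is at least a positive constant times $\|\varepsilon[D]\|$. It therefore suffices to show that $\E\|\bL(\bu)\bx\|^2=\infty$. Say that agent $k$ is \emph{exposed} to a vector $\bx'$ if $(\bL\bx')[J_k]\ne\mathbf 0$.

\begin{claim}\label{cl:reach}
If $i\in D$ is exposed to $\bx'$, or is reachable from an agent exposed to $\bx'$, then $(\bL(\bu)\bx')[J_i]$ is not identically zero in $\bu$.
\end{claim}

To prove the claim, take a shortest path $i_0\to\dots\to i_l=i$ from the set of exposed agents to $i$. All its agents lie in $D$. If $l=0$, take $\bu=0$. Otherwise, choose $j\in J_i$ with $\bL_{ji_{l-1}}\ne0$, and restrict $\bu$ to the rows $i_0,\dots,i_{l-1}$. Near zero, $\bL(\bu)\bx'=\sum_t(\delta\bL\bu)^t\bL\bx'$. The part of degree $l$ in coordinate $j$ is
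\[
\delta^l\sum_{k_0,\dots,k_{l-1}}\bL_{jk_{l-1}}(\bu\bL)_{k_{l-1}k_{l-2}}\cdots(\bu\bL)_{k_1k_0}(\bu\bL\bx')_{k_0}.
\]
A nonzero summand requires $k_0\to\dots\to k_{l-1}\to i$ with $k_0$ exposed. This walk is again shortest, so $k_t$ is at distance $t$ from the exposed set. Among the available rows, this forces $k_t=i_t$. The one remaining summand is a product of nonzero linear forms, which proves the claim.

Since $\bx\notin X$, some agent in $D$ is exposed to $\bx$. Hence some agent $i$ on a cycle satisfies the hypothesis of Claim~\ref{cl:reach} with $\bx'=\bx$. The agents exposed to $\be_i$ are the $k$ with $i\to k$, so $i$ also satisfies the hypothesis with $\bx'=\be_i$. A vector space is not a union of two proper subspaces. We can therefore choose $\ba$ supported on $J_i$ such that neither of the rational functions
\[
\alpha(\bu)=\langle\ba,\bL(\bu)\bx\rangle,\qquad\beta(\bu)=\langle\ba,\bL(\bu)\be_i\rangle
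\]
is identically zero. Both are then nonzero almost everywhere. By the Sherman--Morrison formula,
\[
\bL(\bu+t\be_i\ba^\trans)\bx=\bL(\bu)\bx+\frac{\delta t\,\alpha(\bu)}{1-\delta t\,\beta(\bu)}\,\bL(\bu)\be_i .
\]
So $\bL(\cdot)\bx$ has a real pole on almost every line parallel to $\be_i\ba^\trans$. Its squared norm is not integrable near the pole, and the density of $\bu$ is positive and continuous. Tonelli's theorem gives $\E\|\bL(\bu)\bx\|^2=\infty$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:duality}}

\begin{proof}
By Lemma~\ref{lem:decomp}, $F=\sup_\bB f(\cdot,\bB)$ on $X$, $F=\infty$ off $X$, and $\sup_P\inf_\bx\ell=\sup_\bB\inf_{\bx\in X}f$. We therefore restrict $\bx$ to $X$.

\medskip
\noindent\emph{Change of variables.} Because each $\cB_i$ is convex, so are the sets
\begin{align*}
\mathcal K&=\{(\bp,\bW):\bp\in\R^n_+,\ \bW_i\in p_i\cB_i\text{ for all }i\},\\
\cW&=\Big\{(\bp,\bW)\in\mathcal K:p_k\le w_k+\sum_i\langle\bW_i,\Gamma_k\rangle\text{ for all }k\Big\}.
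\end{align*}
Define $\Phi(\bx,\bW)=\frac12\big(Q(\bx)+\sum_i\langle\ybar,\bW_i\ybar\rangle\big)$, which is convex in $\bx$ and affine in $\bW$. With $\bW_i=p_i\bB_i$, the constraint in $\cW$ reads $\bp\le\bw+\bA^\trans\bp$.

This constraint implies $\bp\le\bp(\bB)$. To see why, choose $\kappa$ with $\bp\le\kappa\bw$ and iterate the constraint to obtain
\[
\bp\le\sum_{s<t}(\bA^\trans)^s\bw+\kappa(\bA^\trans)^t\bw .
\]
The last term tends to zero in every coordinate where $\bp(\bB)$ is finite. Conversely, the partial sums of the series defining $\bp(\bB)$ satisfy the constraint and increase to $\bp(\bB)$. We conclude that
\begin{equation}\label{eq:lift}
F(\bx)=\sup_{(\bp,\bW)\in\cW}\Phi(\bx,\bW),
\end{equation}
and that for each $(\bp,\bW)\in\cW$ there is a profile $\bB$ with $\Phi(\cdot,\bW)\le f(\cdot,\bB)$.

\medskip
\noindent\emph{Part (i).} Let $\bW^0$ correspond to $\bp=\bw$ and the diagonal profile. This pair lies in $\cW$, and $\Phi(\cdot,\bW^0)$ is coercive. In (O) this is because all $v_{ij}>0$, and otherwise because $\bL$ is invertible. By \eqref{eq:lift}, $F$ is convex, lower semi-continuous, and coercive, and $2F(\mathbf 0)=Q(\mathbf 0)$. So $F$ attains a finite minimum $F^*$. In (S) and (R), $Q$ is strictly convex and $F-Q/2$ is convex, so the minimizer is unique.

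Fix $\gamma<F^*$. The closed sets $\{\bx\in X:\Phi(\bx,\bW)\le\gamma\}$, indexed by $\cW$, have empty intersection, and one of them is compact. Hence finitely many of them, say those for $\bW^1,\dots,\bW^l$, have empty intersection. If finitely many real-valued convex functions on a convex set are nowhere all negative, then some convex combination of them is nonnegative on that set \citep[Theorem 21.1]{Roc}. Apply this to the functions $\Phi(\cdot,\bW^m)-\gamma$. Since $\cW$ is convex and $\Phi$ is affine in $\bW$, some element of $\cW$ satisfies $\Phi(\cdot,\bW)\ge\gamma$ on $X$. Thus some profile satisfies $\inf_{\bx\in X}f(\bx,\bB)\ge\gamma$. Letting $\gamma\uparrow F^*$ gives $\sup\inf\ge F^*$, and the reverse inequality always holds.

\medskip
\noindent\emph{Part (ii).} Fix $\bx$, and let $\Theta(\bd)$ denote the right-hand side of \eqref{eq:fixed}. By \eqref{eq:lift}, $2F(\bx)-Q(\bx)$ is the supremum of $\sum_i\langle\ybar,\bW_i\ybar\rangle$ over $\mathcal K$, subject to $n$ affine inequalities. With multipliers $\bd\ge0$, the Lagrangian is
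\[
\langle\bw,\bd\rangle+\sum_i\Big(\big\langle\bW_i,\ \ybar\otimes\ybar+\Gamma(\bd)\big\rangle-p_id_i\Big).
\]
Its supremum over $\mathcal K$ is $\langle\bw,\bd\rangle$ if $\Theta(\bd)\le\bd$, and $\infty$ otherwise. The inequalities hold strictly at $(\bp,\bW)=0$, because $\bw>0$. For a convex program with a strictly feasible point and a finite value, there is no duality gap and the dual optimum is attained \citep[Section 8.6]{Lue}. If the value is infinite, weak duality shows that no $\bd\ge0$ satisfies $\Theta(\bd)\le\bd$. In both cases,
\begin{equation}\label{eq:value}
2F(\bx)=Q(\bx)+\min\{\langle\bw,\bd\rangle:\bd\ge0,\ \Theta(\bd)\le\bd\},\qquad\text{where }\min\emptyset=\infty.
\end{equation}

Let $\dbar$ be a minimizer. The map $\Theta$ is nonnegative and monotone, because $\langle\bB_i,\Gamma_k\rangle\ge0$. So $\Theta(\dbar)\le\dbar$ is also feasible, and $\bw>0$ forces $\Theta(\dbar)=\dbar$. For any feasible $\bd$, the entrywise minimum of $\bd$ and $\dbar$ is feasible, so $\dbar\le\bd$. Thus $\dbar$ is the least solution of \eqref{eq:fixed}.

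For $i\in D$, we have $h_i=0$. For $i\notin D$, the program defining $h_i$, restricted to $J_i$, has a positive definite feasible point. Semidefinite duality \citep{VB} then gives
\[
h_i(\bS)=\min\Big\{\sum_{j\in J_i}v_{ij}^2\lambda_{ij}:\Diag(\lambda_i)-\bS[J_i]\succeq0\Big\}.
\]
Substituting this into \eqref{eq:value} and taking a Schur complement yields \eqref{eq:sdp}.

\medskip
\noindent\emph{Part (iii).} Under stability, $\bp(\bB)=(\bI-\bA^\trans)^{-1}\bw$ is continuous on the compact set $\cB$. Hence $F$ is finite on $X$, and $\inf_{\bx\in X}f(\bx,\bB)$ is upper semi-continuous in $\bB$ and attains its maximum. By part (i), $\bx^*$ and $\bB^*$ are optimal if and only if they are best responses to each other.

The DM's best responses to $\bB^*$ are given by \eqref{eq:foc}, the first-order condition of a convex quadratic on $X$. For Nature, note that the $i$th entry of
\[
(\bI-\bA)\big(\dbar(\bx)-\bd(\bx,\bB)\big)=\dbar(\bx)-\bc-\bA\dbar(\bx)
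\]
is $h_i(\bS(\bx))-\langle\bB_i,\bS(\bx)\rangle$. Therefore,
\[
2\big(F(\bx)-f(\bx,\bB)\big)=\sum_ip_i(\bB)\big(h_i(\bS(\bx))-\langle\bB_i,\bS(\bx)\rangle\big).
\]
Since $\bp(\bB)>0$, this vanishes exactly when every $\bB_i$ is a maximizer.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:oneshot}}

\begin{proof}
Each $\bB_i\in\cB_i$ can be written as $(\bB_i)_{jk}=v_{ij}v_{ik}\langle\ba_{ij},\ba_{ik}\rangle$ with unit vectors $\ba_{ij}$. Then
\begin{equation}\label{eq:triangle}
\langle\bx,\bB_i\bx\rangle=\Big\|\sum_jv_{ij}x_j\ba_{ij}\Big\|^2\le\langle\bv_i,|\bx|\rangle^2 .
\end{equation}
Equality holds if and only if the vectors $s(x_j)\ba_{ij}$ with $x_j\ne0$ all coincide. Hence $2F(\bx)=Q(\bx)+\|\bV|\bx|\|^2$.

\medskip
\noindent\emph{Part (i).} The function $F$ decreases from $\mathbf 0$ in the direction $\varphi$. So $\bx^*\ne\mathbf 0$, and therefore $\sigma>0$ and $\tau>0$. Along the segment between two minimizers, each of the convex functions $Q$ and $\langle\bv_i,|\bx|\rangle^2$ must be affine. By strict convexity of the square, the two minimizers have the same $\bH\bx$ and the same $\bV|\bx|$. They thus share $\sigma$, $\bg$, $\tau$, and $Z$.

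At any $\bx$ with these values of $\bH\bx$ and $\bV|\bx|$, the derivative of $F$ in a direction $\eta$ is
\[
-\langle\bg,\eta\rangle+\sum_{x_j\ne0}\tau_js(x_j)\eta_j+\sum_{x_j=0}\tau_j|\eta_j| .
\]
So $\bx$ is optimal if and only if
\begin{equation}\label{eq:kkt}
|\bg|\le\tau,\qquad\text{and}\qquad g_j=s(x_j)\tau_j\ \text{ whenever }x_j\ne0.
\end{equation}
This gives the stated solution set. If $\bH$ is invertible, it determines $\bx$. If $\bV$ is invertible, it determines $|\bx|$, and $\bg$ determines the signs.

\medskip
\noindent\emph{Part (ii).} By Theorem~\ref{thm:duality}(iii), $\bB$ is a worst case if and only if \eqref{eq:triangle} is an equality at $\bx^*$ for every $i$ and $\sum_i\bB_i\bx^*=\bg$. Suppose that these conditions hold. Let $\ba_i$ be the common value of $s(x_j^*)\ba_{ij}$ over the $j$ with $x_j^*\ne0$. Set $t_{ij}=\langle\ba_{ij},\ba_i\rangle$, and let $\bR_i$ be the Gram matrix of the vectors $\ba_{ij}-t_{ij}\ba_i$. Then $\bB_i$ has the stated form, and
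\begin{equation}\label{eq:Bx}
(\bB_i\bx^*)_j=\sigma_iv_{ij}t_{ij}.
\end{equation}
Summing over $i$ gives \eqref{eq:t}.

Conversely, assume \eqref{eq:t}. Then $|t_{ij}|\le1$. For $j\notin Z$, the equality $|g_j|=\sum_i\sigma_iv_{ij}$ forces $t_{ij}=s(g_j)$ for every $i$, so the $j$th row of $\bR_i$ vanishes. Together with \eqref{eq:kkt}, this gives \eqref{eq:Bx}. Hence $\langle\bx^*,\bB_i\bx^*\rangle=\sigma_i^2$ and $\sum_i\bB_i\bx^*=\bg$.

The network \eqref{eq:two} has $(\bB_i)_{jk}=v_{ij}v_{ik}\cos(\theta_j-\theta_k)$. This corresponds to $t_{ij}=\cos\theta_j$ and $(\bR_i)_{jk}=\sin\theta_j\sin\theta_k$, which satisfy \eqref{eq:t}.

\medskip
\noindent\emph{Part (iii).} If $Z=\emptyset$, then $t_{ij}=s(g_j)$ and $\bR_i=0$, so the profile and its aggregate are unique. Suppose that $j\in Z$, and start from $t_{ik}=g_k/\tau_k$ for all $i,k$, with each $\bR_i$ diagonal. Since $|t_{ij}|<1$, the vector $(v_{ij}t_{ij})_{i\in N}$ can be moved slightly in any direction orthogonal to $\sigma$, with the diagonals of the $\bR_i$ adjusted accordingly. By \eqref{eq:Bx}, this changes the profile.

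If $Z$ contains another agent $k$, we can instead perturb $(\bR_1)_{jk}=(\bR_1)_{kj}$, which changes the aggregate. If $Z=\{j\}$, every $\bR_i$ must be diagonal. The only entries of the aggregate that can vary are then the $(j,k)$ and $(k,j)$ entries with $k\ne j$, which equal
\[
s(g_k)\sum_iv_{ik}\,(v_{ij}t_{ij}).
\]
Such an entry is constant if and only if the $k$th column of $\bV$ is proportional to $\sigma$. Because $x_j^*=0$, the vector $\sigma$ is a combination of these columns. They are therefore all proportional to $\sigma$ if and only if they are proportional to one another.

\medskip
\noindent\emph{Part (iv).} In a worst case, $\bB_i$ has rank one if and only if $\ba_{ij}=\pm\ba_i$ for all $j$, that is, $t_{ij}=\pm1$ for all $j$. The first statement now follows from \eqref{eq:t}.

If no robust intervention has a zero entry, then $Z=\emptyset$ and the worst case has rank one. Conversely, suppose that a rank-one profile $\bB$ is a worst case and that $x_j^*=0$. Then $\varphi=(\bH+\sum_i\bB_i)\bx^*$ lies in the image of the hyperplane $\{x_j=0\}$ under $\bH+\sum_i\bB_i$. There are finitely many rank-one profiles and finitely many $j$, so $\varphi$ lies in one of finitely many proper subspaces.
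\end{proof}

\subsection*{Proof of Theorem~\ref{thm:rank}}

\begin{proof}
\emph{Part (i).} Since $\bL\ge0$ and $\Gamma_k\ge0$ entrywise, $\bL\widehat\bx\ge0$ implies $\bS(\widehat\bx)\ge0$. Every $\bB_i\in\cB_i$ satisfies $\bB_i\le\bB_i^+$ entrywise, so $\bB_i^+$ maximizes $\langle\bB_i,\bS(\widehat\bx)\rangle$. It is the only maximizer if $\bL\widehat\bx>0$, because then $\bS(\widehat\bx)>0$. Condition \eqref{eq:foc} is the definition of $\widehat\bx$, and Theorem~\ref{thm:duality}(iii) applies.

\medskip
\noindent\emph{Part (ii).} Let $\bS=\bS(\bx^*)$. Map each worst case $\bB$ to $(\bp,\bW)$, where $\bp=\bp(\bB)$ and $\bW_k=p_k\bB_k$. By stability and Theorem~\ref{thm:duality}(iii), the image is the set of $(\bp,\bW)\in\mathcal K$ such that, for all $k$,
\begin{equation}\label{eq:face}
p_k=w_k+\sum_i\langle\bW_i,\Gamma_k\rangle,\qquad
\Big(\bH+\bL^\trans\sum_i\bW_i\bL\Big)\bx^*=\varphi,\qquad
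\langle\bW_k,\bS\rangle=p_kh_k(\bS).
\end{equation}
This set is nonempty, convex, and compact, so it has an extreme point. Suppose that at this point some $\bW_i$ has rank $r$ with $r(r+1)/2>2n$.

Consider perturbations in which $\Delta\bp\in\R^n$ is arbitrary, $\Delta\bW_k=\Delta p_k\,\bB_k$ for $k\ne i$, and $\Delta\bW_i$ is symmetric with range inside that of $\bW_i$. They form a space of dimension $n+r(r+1)/2>3n$. So a nonzero perturbation preserves the $n$ equations $(\bW_i)_{jj}=p_iv_{ij}^2$ and the first $2n$ equations in \eqref{eq:face}. Since $\bp>0$, adding or subtracting a small multiple of it keeps us in $\mathcal K$. The inequality $\langle\bW_k,\bS\rangle\le p_kh_k(\bS)$ holds on $\mathcal K$ and is tight at the midpoint, so it is tight at both perturbed points. This contradicts extremality. Hence $r(r+1)/2\le2n$, and $r<2\sqrt n$.

\medskip
\noindent\emph{Part (iii).} Let $q=r(r+1)/2$. Let $\bE$ be the $q\times r$ matrix whose rows are the vectors $\be_j$ and $(\be_j+\be_k)/\sqrt2$, $j<k$, of $\R^r$. Let the columns of $\bO$ be an orthonormal basis of the range of $\bE$, and let $\Pi=\bO\bO^\trans$.

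Among $q\times q$ correlation matrices $\bR$, the matrix $\bE\bE^\trans$, of rank $r$, is the unique maximizer of $\langle\bR,\Pi\rangle$. Indeed, $\langle\bR,\Pi\rangle\le\tr\bR=q$, with equality if and only if $\bR=\bE\bY\bE^\trans$ for some symmetric $\bY$. The unit diagonal of $\bR$ then forces $\bY=\bI$.

Set $\delta=1$ and $\bC=0$. The network consists of a source $o$, a first layer of $r$ agents, a second layer of $q$ agents, and a sink $i$. Thus $n=q+r+2=\binom{r+2}{2}+1$ and $2n<(r+2)^2$. The links from $o$ to the first layer, and from the second layer to $i$, have mean zero and variance one. The links from the first layer to the second are known and given by $\bO$. There are no other links. Then $\bG^4=0$, $D=\emptyset$, and $\bA(\bB)$ is nilpotent in both environments.

Equation \eqref{eq:fixed} gives $\overline d_k=x_o^2$ on the first layer, and $\overline d_k=0$ at $o$ and on the second layer $J_i$. In both environments, it follows that
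\[
\bS(\bx)[J_i]=\ybar[J_i]\otimes\ybar[J_i]+x_o^2\,\Pi .
\]
At $\bx=\be_o$, this matrix is $\Pi$. By compactness, for $\bx$ near $\be_o$ every maximizer of $\langle\bB_i,\bS(\bx)\rangle$ has its $J_i$ block near $\bE\bE^\trans$, and so has rank at least $r$.

Fix such an $\bx$ with no zero entry. Let $\bB$ be a profile of maximizers against $\bS(\bx)$, and set $\bz=(\bI+\sum_kp_k(\bB)\bB_k)\bL\bx$. Then \eqref{eq:foc} holds, so $\bx$ is the robust intervention. By Theorem~\ref{thm:duality}(iii), the $i$th matrix of every worst case maximizes $\langle\cdot,\bS(\bx)\rangle$, and hence has rank at least $r$.
\end{proof}

\subsection*{Proof of Proposition~\ref{prp:rare}}

\begin{proof}
Here $\bH=\bI$ and $\varphi=\bz$. Let $\bY=\bI+\bV^\trans\bV=\bI+nv^2\,\mathbf 1\otimes\mathbf 1$. By \eqref{eq:kkt}, a vector $\bx$ with no zero entry is optimal if and only if it has the signs of $\bz$ and $|\bz|=\bY|\bx|$. So \textsf{Property B} holds if and only if $|\bz|\in\bY\R^n_{++}$. The $|z_j|$ are independent standard exponential variables, $\det\bY=1+n^2v^2$, and $\bY\mathbf 1=(1+n^2v^2)\mathbf 1$. The probability is therefore
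\[
\det\bY\int_{\R^n_{++}}e^{-\langle\mathbf 1,\bY\eta\rangle}\,d\eta=(1+n^2v^2)^{1-n}.
\]
Almost surely, $\bz$ avoids the hyperplanes in Theorem~\ref{thm:oneshot}(iv). A zero entry then rules out a rank-one worst case. This implies $Z\ne\emptyset$, so the profile is not unique by Theorem~\ref{thm:oneshot}(iii).
\end{proof}

\subsection*{Proof of Proposition~\ref{prp:infinite}}

\begin{proof}
In (S), every column of $\bL$ is nonzero and every agent belongs to some $J_i$. So every agent has an outgoing arc, which gives $D=N$ and $X=\{\mathbf 0\}$. Lemma~\ref{lem:decomp} applies.

For the truncation, choose $j$ with $x_j\ne0$ and any $i\ne j$. View $y_i$ as a polynomial in the off-diagonal links. The monomial $\bG_{ij}^2\bG_{ji}$ has coefficient $\delta^3x_j\ne0$, so $y_i$ has degree at least two in $\bG_{ij}$. Let all links be independent. Let $\bG_{ij}$ have an infinite fourth moment, and let the other links be Gaussian. Conditional on the other links, $y_i-z_i$ is almost surely a polynomial of degree at least two in $\bG_{ij}$. Hence $\E(y_i-z_i)^2=\infty$.
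\end{proof}

\subsection*{Proof of Proposition~\ref{prp:gap}}

\begin{proof}
Take $\delta=1$, $\Gbar=0$, $\bC=0$, and $\bz=(7,2,0,0)^\trans$. The only uncertain links are $\bG_{21}$, $\bG_{31}$, $\bG_{42}$, and $\bG_{43}$, each with variance one. Let $\mu=\E[\bG_{21}\bG_{31}]$ and $\nu=\E[\bG_{42}\bG_{43}]$. Nature can attain every $(\mu,\nu)\in[-1,1]^2$. Since $\bG^{(t)}$ is independent of $\by_t$, from the second round on we have
\[
2\ell(\bx,P)=\|\bx-\bz\|^2+(4+2\mu\nu)x_1^2+x_2^2+x_3^2+2\nu x_2x_3 .
\]
The maximum over $(\mu,\nu)$ is $\|\bx-\bz\|^2+6x_1^2+(|x_2|+|x_3|)^2$. This is minimized at $\bx=(1,1,0,0)^\trans$, with value $44$. Minimizing over $\bx$ first gives
\[
53-\frac{49}{5+2\mu\nu}-\frac{8}{4-\nu^2}.
\]
The first fraction is at least $7$, with equality only if $\mu\nu=1$. The second is at least $2$, with equality only if $\nu=0$. The maximum over the compact square is therefore strictly less than $44$.
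\end{proof}

\subsection*{Proof of Proposition~\ref{prp:bounded}}

\begin{proof}
The variable $\xi^*$ has mean zero and variance one, and it lies in $[-a,b]$. Put $\eta_{ij}=\xi_{ij}+a\in[0,a+b]$ and $\eta^*=\xi^*+a$. The latter takes the values $t_0=a-1/b\ge0$ and $t_1=a+b$.

We first show that $\E\eta_{ij}^k\le\E(\eta^*)^k$ for all integers $k\ge0$, by the classical interpolation argument \citep{KS}. Let $\pi$ be the polynomial of degree at most two that agrees with $t^k$ at $t_1$, and agrees with it in value and slope at $t_0$. Then $t^k-\pi(t)$ equals $(t-t_0)^2(t-t_1)$ times a third divided difference of $t^k$. That divided difference is nonnegative for $t\ge0$, so $t^k\le\pi(t)$ on $[0,t_1]$. Since $\eta_{ij}$ and $\eta^*$ have the same first two moments,
\[
\E\eta_{ij}^k\le\E\pi(\eta_{ij})=\E\pi(\eta^*)=\E(\eta^*)^k .
\]
By H\"older's inequality, every monomial of degree $k$ in the $\eta_{ij}$ has expectation at most $\E(\eta^*)^k$.

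Now $\bG_{ij}=(\Gbar-a\bV)_{ij}+v_{ij}\eta_{ij}$. Hence each entry of $\sum_{t\ge0}(\delta\bG)^t\bx-\bz$ is a power series in the $\eta_{ij}$ with nonnegative coefficients. The constant term is nonnegative by the assumption on $\bz$. The series converges because $0\le\bG\le\Gbar+b\bV$. The squared norm is then also a convergent series with nonnegative coefficients. Setting $\eta_{ij}=\eta^*$ for all $i,j$ maximizes the expectation of every monomial at once.
\end{proof}

\end{document}
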